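\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand*{\Naturals}{\mathbb{N}}
\newcommand*{\Reals}{\mathbb{R}}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\ball}[2]{B_{#2}(#1)}
\newcommand*{\prob}[1]{\mathscr{P}(#1)}
\newcommand*{\upclosure}{\mathop{\uparrow}\nolimits}
\DeclareMathOperator{\supp}{supp}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\renewcommand*{\preceq}{\preccurlyeq}

\theoremstyle{plain}
\newtheorem{theorem}{\sffamily Theorem}[section]
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=2pt,topsep=3pt}

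\title{A short proof of the dense antichain theorem for the small-radius preorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
\noindent\textbf{\textsf{Abstract.}}
The points of a metric probability space can be ranked by comparing the masses of small balls around them, and a weak mode is a point that ranks at least as high as all others.
Lambley and Sullivan showed that this ranking can be far from total: for a certain absolutely continuous probability measure on $\Reals$, the dyadic rationals in $(0,1)$ are all maximal, yet no two are comparable.
Their proof sorts the remaining points by a Diophantine exponent and treats the resulting cases separately.
This article derives the same theorem, for the same measure, from one elementary estimate in which no such exponent appears.
The argument also works with any countable subset of $\Reals$ in place of the dyadic rationals.

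\smallskip\noindent\textbf{\textsf{Keywords.}}
antichains $\bullet$ maximum a posteriori estimation $\bullet$ small-ball probabilities $\bullet$ weak modes

\smallskip\noindent\textbf{\textsf{2020 MSC.}}
28A75 $\bullet$ 60B05 $\bullet$ 06A06 $\bullet$ 62F10
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A mode of a probability measure $\mu$, called a maximum a posteriori (MAP) estimator when $\mu$ is a Bayesian posterior, is meant to be a most likely point.
In the absence of a continuous density, one can give this a meaning by comparing the masses of balls whose common radius tends to zero.
\citet{LambleySullivan2023} organised these comparisons into a preorder $\preceq_0$ whose greatest elements are the weak modes of $\mu$.

Ratios of ball masses may oscillate, so two points need not be comparable under $\preceq_0$.
The dense antichain theorem \citep[Theorem~5.11]{LambleySullivan2023} shows how widespread this failure can be.
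It places a singularity of order $|t-q|^{-1/2}$ at each dyadic rational $q\in(0,1)$, and asserts that these points are pairwise incomparable and that each is maximal.
The difficulty is that the singularities accumulate everywhere in $[0,1]$.
One must show that they do not disturb each other, and that they do not combine to lift some other point $x$ above a dyadic rational.

The purpose of this article is to settle both issues with one estimate.
To prevent $x$ from dominating $q$, it is enough to find \emph{one} null sequence of radii along which the balls around $x$ are light.
Now, however well a non-dyadic $x$ is approximated by dyadic rationals, there are infinitely many $n$ for which it lies at distance at least $2^{-n-2}$ from all those with denominator at most $2^n$.
For such $n$, the ball of radius $r=3^{-n}$ around $x$ has mass $o(\sqrt r)$, essentially because $2<3<4$.
The same bound, applied at a dyadic rational, shows that all singularities except its own are negligible there.

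\paragraph{Outline of the paper.}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:related} compares the argument with earlier work.
Section~\ref{sec:antichains} describes the measure, establishes the estimate (Lemma~\ref{lem:interference}), and deduces the theorem (Theorem~\ref{thm:main}) together with its extension to arbitrary countable sets (Corollary~\ref{cor:countable}).
No external results are used in the proofs.
Section~\ref{sec:conclusion} comments on the method and its scope.

\section{Problem setting and notation}
\label{sec:notation}

\subsection{Measure-theoretic concepts}

We write $\Naturals\defeq\{1,2,\dots\}$ and $\ball{x}{r}\defeq[x-r,x+r]$, and $\prob{\Reals}$ is the set of Borel probability measures on $\Reals$.
The \emph{support} $\supp(\mu)$ consists of those $x$ for which $\mu(\ball{x}{r})>0$ for every $r>0$.
Densities are taken with respect to Lebesgue measure and may have the value $+\infty$.

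\subsection{Order-theoretic concepts}

Following \citet[Definition~5.1]{LambleySullivan2023}, for $\mu\in\prob{\Reals}$ and $x,x'\in\supp(\mu)$ we set
\[
	x\preceq_0 x' \iff \liminf_{r\to0}\frac{\mu(\ball{x'}{r})}{\mu(\ball{x}{r})}\geq1 .
\]
By convention, $x\preceq_0x'$ always holds if $x\notin\supp(\mu)$, and never holds if $x\in\supp(\mu)$ and $x'\notin\supp(\mu)$.
Thus, for $q\in\supp(\mu)$ and any $x\in\Reals$,
\begin{equation}
	\label{eq:criterion}
	\liminf_{r\to0}\frac{\mu(\ball{x}{r})}{\mu(\ball{q}{r})}<1 \implies q\not\preceq_0x .
\end{equation}

A set is an \emph{antichain} if $p\not\preceq_0q$ for all distinct $p$ and $q$ in it.
A point $q$ is \emph{maximal} if $q\preceq_0x$ implies $x\preceq_0q$, and \emph{greatest} if $x\preceq_0q$ for all $x$.
The \emph{upward closure} of $q$ is $\upclosure_0q\defeq\{x\in\Reals\mid q\preceq_0x\}$.

\section{Overview of related work}
\label{sec:related}

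Small-ball definitions of modes include the strong modes of \citet{Dashti2013}, the weak modes of \citet{HelinBurger2015}, and the generalised modes of \citet{Clason2019}; see \citet{KlebanovLambleySullivan} for a classification.
The preorder $\preceq_0$ is due to \citet{LambleySullivan2023}, whose results we cite by their arXiv numbering.
Their Example~5.7, based on an example of I.~Klebanov, has two incomparable maximal points, and their Theorem~5.11 has densely many.

The only proof of that theorem known to us is the original one, most of which is in their Appendix~A.3.
It groups the singularities into levels according to the denominator of the centre, and attaches to each non-dyadic $x$ a dyadic irrationality exponent $\beta_2(x)$.
There is one estimate for dyadic points, a second for $\beta_2(x)<4$, and two more for well-approximable points.
The last two compare balls around $x$ with balls around a sequence of dyadic approximants.
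This step is delicate, since the oscillation of ball-mass ratios is established for a fixed pair of centres, whereas the approximant changes with the radius.

We take from \citet{LambleySullivan2023} the measure itself, the use of distinct primes to produce oscillation, and the idea of bounding low levels by their density and high levels by their total mass.
What is new is the choice of radii.
It replaces the four estimates by one, and removes the exponent, the moving approximants, and the need for a formula for ball masses at all radii.

The radii are found by the gap principle familiar from Diophantine approximation: two very good approximations drawn from a well-separated set must coincide.
A related effect is known in multifractal analysis.
\citet[Section~6]{ClauselNicolay2011} study a series with jumps at the $p$-adic rationals whose usual H\"older exponent takes a continuum of values, while the spectrum of its upper H\"older exponent reduces to two points.

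Finally, \citet[Remark~5.12]{LambleySullivan2023} point out that other dense sets can be used, and indicate a treatment of $\mathbb{Q}\cap[0,1]$ through the classical irrationality exponent.
Corollary~\ref{cor:countable} covers all countable sets at once.

\section{Dense antichains of maximal elements}
\label{sec:antichains}

\subsection{The measure and its basic properties}

The building blocks are the densities of \citet[Proposition~5.10]{LambleySullivan2023} with their parameter $a=2$.
For an integer $k\geq2$, let $\rho_k(0)\defeq\infty$, let $\rho_k(t)\defeq0$ for $|t|>\frac12$, and, for $2^{-n-1}<|t|\leq2^{-n}$ with $n\in\Naturals$, let
\[
	\rho_k(t)\defeq
	\begin{cases}
		2^{(n-1)/2}, & \text{if } k\mid n,\\
		0, & \text{if } k\mid n+1,\\
		(1-2^{-1/2})\,2^{n/2}, & \text{otherwise.}
	\end{cases}
\]
Also put $c_k(n)\defeq\sqrt2$ if $k\mid n$, and $c_k(n)\defeq1$ otherwise.

\begin{proposition}[The prototype singularities]
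	\label{prop:prototype}
	For every integer $k\geq2$,
	\begin{enumerate}
		\item\label{item:pointwise} $\rho_k(t)\leq|t|^{-1/2}$ for all $t\neq0$;
		\item\label{item:knots} $\int_{\ball{0}{2^{-n}}}\rho_k(t)\,\rd t=c_k(n)\,2^{-n/2}$ for all $n\in\Naturals$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	On the set $\{2^{-n-1}<|t|\leq2^{-n}\}$ we have $\rho_k(t)\leq2^{n/2}\leq|t|^{-1/2}$, which gives \ref{item:pointwise}.
	This set has length $2^{-n}$, so in the three cases of the definition its mass is $2^{-(n+1)/2}$, $0$, and $(1-2^{-1/2})2^{-n/2}$ respectively.
	Each of these equals $c_k(n)2^{-n/2}-c_k(n+1)2^{-(n+1)/2}$, and \ref{item:knots} follows by telescoping.
\end{proof}

In particular, $\rho_k$ has total mass $2^{-1/2}$.
For $0<m\leq\frac12$, let $\rho_{k,m}$ equal $\rho_k$ on the smallest ball $\ball{0}{R}$ that carries mass $m$, and zero elsewhere; note that $R>0$.

Let $D\defeq\bigcup_{\ell\in\Naturals}D_\ell$ be the set of dyadic rationals in $(0,1)$, divided into the \emph{levels}
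\[
	D_\ell\defeq\{(2i-1)2^{-\ell}\mid1\leq i\leq2^{\ell-1}\},
\]
and write $D_{\leq n}\defeq D_1\cup\dots\cup D_n$.
For $q=(2i-1)2^{-\ell}\in D_\ell$, let $k_q$ be the $(2^{\ell-1}+i-1)$th prime and let $m_q\defeq2^{1-2\ell}$.
Distinct points receive distinct primes.
The measure to be studied is
\begin{equation}
	\label{eq:measure}
	\mu\defeq\sum_{q\in D}\mu_q,
	\qquad\text{where $\mu_q$ has density } f_q(t)\defeq\rho_{k_q,m_q}(t-q).
\end{equation}
We need three facts about the levels, valid for all $n,\ell\in\Naturals$:
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
	\item\label{L:separation} distinct points of $D_{\leq n}$ are at least $2^{-n}$ apart;
	\item\label{L:mass} $\sum_{q\in D_\ell}m_q\leq2^{-\ell}$;
	\item\label{L:overlap} at each $t\in\Reals$, at most one of the functions $f_q$, $q\in D_\ell$, is non-zero.
\end{enumerate}
The first two are immediate.
For \ref{L:overlap}, note that $m_q<2^{-\ell/2}$ for $q\in D_\ell$, so by Proposition~\ref{prop:prototype}\ref{item:knots} the truncation radius is less than $2^{-\ell}$, while the points of $D_\ell$ are at least $2\cdot2^{-\ell}$ apart.

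\subsection{The mass contributed by other singularities}

\begin{lemma}[Other singularities are negligible]
	\label{lem:interference}
	For $x\in\Reals$, let $\nu_x\defeq\sum_{q\in D\setminus\{x\}}\mu_q$.
	\begin{enumerate}
		\item\label{item:in_D} If $x\in D$, then $\lim_{r\to0}r^{-1/2}\nu_x(\ball{x}{r})=0$.
		\item\label{item:off_D} If $x\notin D$, so that $\nu_x=\mu$, then $\liminf_{r\to0}r^{-1/2}\mu(\ball{x}{r})=0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Call $n\in\Naturals$ \emph{clear} if $|x-q|\geq2^{-n-2}$ for every $q\in D_{\leq n}\setminus\{x\}$.
	Let $n\geq6$ be clear.
	Since $3^{-n}\leq2^{-n-3}$, every point of $\ball{x}{3^{-n}}$ is at distance at least $2^{-n-3}$ from $D_{\leq n}\setminus\{x\}$.
	By Proposition~\ref{prop:prototype}\ref{item:pointwise} and \ref{L:overlap}, each of the first $n$ levels therefore adds at most $2^{(n+3)/2}$ to the density of $\nu_x$ on this ball.
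	By \ref{L:mass}, the remaining levels have total mass at most $2^{-n}$.
	Hence
	\begin{equation}
		\label{eq:estimate}
		\frac{\nu_x(\ball{x}{3^{-n}})}{3^{-n/2}}
		\leq\frac{2\cdot3^{-n}\cdot n\,2^{(n+3)/2}+2^{-n}}{3^{-n/2}}
		=2^{5/2}\,n\Bigl(\frac23\Bigr)^{n/2}+\Bigl(\frac34\Bigr)^{n/2}
		\eqqcolon\varepsilon_n ,
	\end{equation}
	and $\varepsilon_n\to0$ as $n\to\infty$.
	\begin{enumerate}
		\item
		If $x\in D_\ell$, then every $n\geq\ell$ is clear by \ref{L:separation}.
		So, for all large $n$ and all $3^{-n-1}<r\leq3^{-n}$, \eqref{eq:estimate} gives $r^{-1/2}\nu_x(\ball{x}{r})\leq\sqrt3\,\varepsilon_n$.

		\item
		By \eqref{eq:estimate}, it suffices to show that infinitely many $n$ are clear.
		If not, then for every large $n$ there is $p_n\in D_{\leq n}$ with $|x-p_n|<2^{-n-2}$.
		The points $p_n,p_{n+1}\in D_{\leq n+1}$ are less than $2^{-n-1}$ apart, so they coincide by \ref{L:separation}.
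		Thus $(p_n)$ is eventually constant, and its limit $x$ lies in $D$, a contradiction.
		\qedhere
	\end{enumerate}
\end{proof}

\subsection{Incomparability and maximality}

\begin{theorem}[Dense antichain theorem; {\citealp[Theorem~5.11]{LambleySullivan2023}}]
	\label{thm:main}
	Let $\mu$ be the absolutely continuous measure \eqref{eq:measure}. Then:
	\begin{enumerate}
		\item\label{item:probability} level $\ell$ has mass $2^{-\ell}$, and so $\mu\in\prob{\Reals}$;
		\item\label{item:antichain} $D$ is a $\preceq_0$-antichain;
		\item\label{item:maximal} every $q\in D$ is $\preceq_0$-maximal; indeed, $\upclosure_0q=\{q\}$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	\begin{enumerate}
		\item
		Level $\ell$ consists of $2^{\ell-1}$ measures of mass $2^{1-2\ell}$, and $\sum_{\ell\in\Naturals}2^{-\ell}=1$.

		\item
		For $q\in D$ we have $\mu=\mu_q+\nu_q$, and the truncation does not affect small balls around $q$.
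		So Proposition~\ref{prop:prototype}\ref{item:knots} and Lemma~\ref{lem:interference}\ref{item:in_D} give
		\begin{equation}
			\label{eq:asymptotics}
			2^{n/2}\mu(\ball{q}{2^{-n}})=c_{k_q}(n)+o(1)\quad\text{as }n\to\infty .
		\end{equation}
		In particular, $q\in\supp(\mu)$.
		Let $p\in D\setminus\{q\}$.
		Powers of $k_q$ are divisible by $k_q$ but not by $k_p$, so $\mu(\ball{p}{2^{-n}})/\mu(\ball{q}{2^{-n}})\to1/\sqrt2$ as $n$ runs through these powers.
		By \eqref{eq:criterion}, $q\not\preceq_0p$.

		\item
		By \eqref{eq:asymptotics} and monotonicity in $r$, we have $\mu(\ball{q}{r})\geq\frac12\sqrt r$ for all small $r$.
		For $x\notin D$, Lemma~\ref{lem:interference}\ref{item:off_D} then yields
		\[
			\liminf_{r\to0}\frac{\mu(\ball{x}{r})}{\mu(\ball{q}{r})}=0,
		\]
		so $q\not\preceq_0x$ by \eqref{eq:criterion}.
		Together with \ref{item:antichain}, this shows that $\upclosure_0q=\{q\}$.
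		\qedhere
	\end{enumerate}
\end{proof}

A greatest element would belong to $\upclosure_0q$ for every $q\in D$, so $\mu$ has none, i.e.\ it has no weak mode.

\subsection{Arbitrary countable sets}

The proofs of Lemma~\ref{lem:interference} and of Theorem~\ref{thm:main}\ref{item:antichain}--\ref{item:maximal} use only \ref{L:separation}--\ref{L:overlap}, the shape of the prototypes, and the distinctness of the primes.
These conditions can be met on any countable set.

\begin{corollary}[Prescribed antichains]
	\label{cor:countable}
	For every non-empty countable set $S\subset\Reals$, there is an absolutely continuous probability measure on $\Reals$ such that $\upclosure_0q=\{q\}$ for all $q\in S$.
	In particular, $S$ is an antichain of maximal elements.
\end{corollary}

\begin{proof}
	List $S$ without repetition as $q_1,q_2,\dots$, and choose natural numbers $\ell_1<\ell_2<\cdots$ such that $q_1,\dots,q_j$ are pairwise at least $2^{-\ell_j}$ apart.
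	Redefine $D_{\ell_j}\defeq\{q_j\}$, with all other levels empty.
	Let $k_{q_j}$ be the $j$th prime and $m_{q_j}\defeq2^{-\ell_j}$.
	Then \ref{L:separation}--\ref{L:overlap} hold, so the arguments above apply to the finite, non-zero measure defined by \eqref{eq:measure}.
	Normalising this measure changes no ratio of ball masses.
\end{proof}

Taking $S=\mathbb{Q}$ gives an antichain of maximal elements that is dense in the whole real line.

\section{Closing remarks}
\label{sec:conclusion}

The radius $3^{-n}$ in \eqref{eq:estimate} could be replaced by $b^{-n}$ for any $2<b<4$.
The condition $b>2$ keeps the ball far from the low-level singularities, relative to its size.
The condition $b<4$ makes the total mass of the high levels small compared with the square root of the radius.

The rate at which $x$ can be approximated by dyadic rationals affects how heavy the balls around $x$ can be, but maximality of the dyadic rationals only requires these balls to be light along some sequence of radii.
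Accordingly, our argument does not decide which non-dyadic points lie below a given $q\in D$ and which are incomparable with it.
The appendix of \citet{LambleySullivan2023} contains statements on that finer question.
They are not part of the theorem, and are neither used nor reproved here.

\end{document}
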